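# A uniform law for the breathing mode of two-dimensional harmonically trapped quantum droplets, and their spectrum at large atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective excitations of a two-dimensional quantum droplet in a harmonic trap are derived analytically from the extended Gross-Pitaevskii equation, with no *Ansatz* for the density. An exact reduction of the monopole problem to a sum of positive terms shows that the breathing frequency always exceeds twice the trap frequency. The excess of its square is bounded above by a closed expression containing the Lambert function, and below by a universal multiple of the same expression, for every atom number and trap strength. The expression becomes exact for large trapped droplets and for strong traps. For arbitrary trap anisotropy, every mode frequency of a large droplet is shown to converge to that of a liquid with a free surface. In this limit the splitting of the scissors and quadrupole modes is determined within a factor of two. It is nonzero for every anisotropy but opens only quadratically.

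## I. INTRODUCTION

Quantum droplets are self-bound states of Bose mixtures that owe their stability to quantum fluctuations [1,2]. In two dimensions they obey an extended Gross-Pitaevskii equation (GPE) with a logarithmic nonlinearity [2]. Without the logarithm, scale invariance would fix the breathing frequency at twice the trap frequency [3]. The shift from this value therefore measures the beyond-mean-field energy.

Existing calculations of the shift are perturbative, variational, or numerical. Olshanii *et al.* obtained the logarithmic correction for a repulsive gas in the Thomas-Fermi regime [4]. The breathing of attractive bosons near the Townes soliton was treated in Refs. [5,6], and that of self-bound droplets with super-Gaussian profiles in Refs. [7,8]. Sum rules have been applied to several kinds of droplets [9–11], but they bound a frequency only from above, and only when the exact ground state is used. Rigorous work has addressed existence and stability in free space [12] and monotonicity of the norm for related power nonlinearities [13,14].

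The closest work is that of Fei, Du, Chen, and Zhang [15], who computed the spectrum of trapped two-dimensional droplets at three trap strengths. They found a peak in the breathing frequency that flattens in stronger traps, and a large-droplet value between $2$ and $\sqrt5$ times the trap frequency. Their variational sum rule failed at intermediate atom numbers in a weak trap. They also observed that anisotropy splits the quadrupole and scissors modes.

Here we derive a law for the breathing frequency $\omega_b$ that holds on the whole parameter plane. In the units of Ref. [15], for every atom number $N>0$ and every isotropic trap frequency $\lambda>0$,

$$
c_0\,\mathcal S\le\omega_b^2-4\lambda^2\le\mathcal S,\qquad 
\mathcal S\equiv\frac{4\lambda^2}{W\!\left(\dfrac{8e}{9\pi}N\lambda^2e^{N_T/N}\right)} .\tag{1}
$$

Here $W$ is the Lambert function, $N_T\approx11.70$ is the norm of the Townes soliton, and $c_0>0$ is an absolute constant. Equation (1) covers the nearly ideal gas, the Townes soliton, the flat-top droplet, the Thomas-Fermi cloud, and all crossovers between them. Its upper bound is asymptotically exact as $N\to\infty$ at fixed $\lambda$, and as $\lambda\to\infty$ at fixed $N$. We also determine the limit of every mode of a large droplet in an anisotropic trap. To our knowledge, neither result has been obtained before.

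Section II sets up the model, reduces the monopole problem, and proves the upper bound. Section III establishes the required properties of the ground state, proves the lower bound, and treats anisotropic traps. Section IV concludes.

## II. THEORETICAL FRAMEWORK

### A. Model and the extended Gross-Pitaevskii equation

The dimensionless extended GPE of a symmetric mixture is [2,15]

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+V+f(n)\right]\psi,\qquad f(n)=n\ln n,\tag{2}
$$

with $n=|\psi|^2$, $\int n=N$, and $V=\lambda^2(x^2+\kappa^2y^2)/2$. We choose the axes so that $\kappa\ge1$. The interaction energy density, pressure, and stiffness are

$$
F=\tfrac12n^2\ln\frac n{\sqrt e},\qquad P=nf-F=\tfrac12n^2\ln\frac n{n_s},\qquad G=nf_n ,\tag{3}
$$

where $n_s=e^{-1/2}$ and $f_n=df/dn$. They satisfy $nG=2P+n^2/2$.

Throughout, $\psi$ is any minimizer of the energy at fixed $N$, and $\mu$ is its chemical potential. Uniqueness is not needed. By standard rearrangement and maximum-principle arguments, $\psi$ is smooth and positive with a Gaussian tail. It is even in $x$ and $y$, satisfies $x\partial_xn<0$ for $x\ne0$ and likewise for $y$, and is radial if $\kappa=1$. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote bounds with constants independent of $N$ and $\lambda$.

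### B. Linearization technique

Writing the difference of the Bogoliubov amplitudes as $u-v=\psi\phi$ turns the linearized equations into

$$
\omega^2\phi=\left(\tfrac14D+G\right)D\phi,\qquad D=-n^{-1}\nabla\cdot n\nabla .\tag{4}
$$

The squared frequencies $\omega_1^2\le\omega_2^2\le\cdots$ are the min-max values of $Q/K$ on functions modulo constants, where

$$
K[\phi]=\int n|\nabla\phi|^2,\qquad Q[\phi]=q[D\phi],\qquad q[\sigma]=\int n\left(\tfrac14|\nabla\sigma|^2+G\sigma^2\right).\tag{5}
$$

Smooth compactly supported functions are dense in the form domain, so identities between forms need only be checked on them. Applying $\partial_i$ and $1+\mathbf r\cdot\nabla$ to the stationary equation gives

$$
\left(\tfrac14D+G\right)\frac{-\partial_in}{n}=\partial_iV,\qquad
\left(\tfrac14D+G\right)D\frac{r^2}2=4V-2n-2\mu .\tag{6}
$$

We also need $Q$ in terms of the displacement $\xi=\nabla\phi$ and the strain $S=\nabla\nabla\phi$, as in the energy principle of fluid dynamics. Let $U=-\nabla\nabla\ln n$. Then $\nabla D\phi=(D+U)\xi$, and Bochner's identity reads $\int n|D\xi|^2=\int n[|\nabla S|^2+\mathrm{tr}(SUS)]$. Hence

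$$
\int n|\nabla D\phi|^2=\int n\left[|\nabla S|^2+3\,\mathrm{tr}(SUS)+\xi\cdot(DU+U^2)\xi\right].
$$

Two derivatives of the stationary equation give $DU+U^2=4\nabla\nabla(V+f)$. Two integrations by parts give

$$
\int\left[f_n(\nabla\cdot n\xi)^2+n\,\xi\cdot(\nabla\nabla f)\xi\right]=\int\left[(nG-P)(\mathrm{tr}S)^2+P|S|^2\right].\tag{7}
$$

Therefore

$$
Q=\int\Big\{n\,\xi\cdot(\nabla\nabla V)\xi+(nG-P)(\mathrm{tr}S)^2+P|S|^2+\tfrac n4\left[|\nabla S|^2+3\,\mathrm{tr}(SUS)\right]\Big\}.\tag{8}
$$

Both $G$ and $P$ are negative at low density, which is the obstacle to lower bounds.

### C. Exact reduction of the monopole problem

Let $\kappa=1$, and define $\omega_b$ as the lowest monopole frequency. A prime denotes $d/ds$ with $s=r^2/2$. We introduce

$$
w=-n'/n,\qquad p=sw,\qquad z=p',\qquad a=-2n',\qquad b=G+z .
$$

The stationary equation is $(s\psi')'=(\lambda^2s+f-\mu)\psi$. Differentiation then verifies

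$$
H\equiv s\psi'^2+(\mu-\lambda^2s)n-F=\int_s^\infty(\psi'^2+\lambda^2n)\,ds\ \ge\ \lambda n ,\tag{9}
$$

where the last step uses $\psi'^2+\lambda^2n\ge-\lambda n'$. The same equation gives

$$
nz=2(H-P),\qquad nb=2H+\tfrac12n^2>0 .\tag{10}
$$

Let $\langle\cdot\rangle$ denote the average with the probability measure $d\nu=sn\,ds/\mathcal I$, where $\mathcal I=\int_0^\infty sn\,ds$. Put $h=\phi'$, so that $K=4\pi\mathcal I\langle h^2\rangle$. One has

$$
D\phi=-\frac2n(snh)',\qquad (D\phi)'=(D_4+2z)h,\qquad D_4h\equiv-\frac2{sn}(s^2nh')' .
$$

The derivative of Eq. (4) is thus $\omega^2h=\mathcal Bh$, with

$$
\mathcal Bh=\tfrac14(D_4+2z)^2h-2\left[G(snh)'/n\right]' .
$$

The operator $\mathcal B-D_4^2/4$ is of second order and symmetric with respect to $\nu$. Such an operator is fixed by its coefficient of $h''$ and its action on constants. The coefficient is $-2sb$, and Eq. (6) gives $\mathcal B1=4\lambda^2+a$. We obtain

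$$
\delta\equiv\omega_b^2-4\lambda^2=\min_{\langle h^2\rangle=1}\left\langle\tfrac14(D_4h)^2+2sb\,h'^2+a\,h^2\right\rangle .\tag{11}
$$

Since $a$ and $b$ are positive, $\omega_b>2\lambda$ for all $N$ and $\lambda$.

### D. Sum-rule approach

Define $T=\frac12\int|\nabla\psi|^2$, $A=\int n^2$, $I=\int r^2n$, and $\bar n=A/N$. The choice $h=1$ in Eq. (11) gives the scaling sum rule

$$
\delta\le\langle a\rangle=2A/I\equiv\alpha\lambda^2 .\tag{12}
$$

The variational frequencies of Ref. [15] correspond to $2A/I$ evaluated on trial profiles. We estimate it for the true ground state instead.

Stationarity of the energy $E$ under dilations gives $\lambda^2I=2T+2\int P$. It follows that

$$
\frac4\alpha=\frac{4T}A+1+\frac2A\int n^2\ln n,\qquad E=\lambda^2I-\frac A2=\lambda\sqrt{\frac{AI}8}\;\frac{4-\alpha}{\sqrt\alpha}.\tag{13}
$$

We use three inequalities:

- The sharp Gagliardo-Nirenberg inequality [16] is $4T/A\ge N_T/N$, with equality for the Townes profile.
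- Jensen's inequality gives $\int n^2\ln n\ge A\ln\bar n$.
- The Cauchy-Schwarz bound $R^2N-I\le\int n(R^2-r^2)_+\le(\pi AR^6/3)^{1/2}$ at $R^2=3I/N$ gives $AI\ge4N^3/9\pi$. Equivalently, $\bar n^2\ge2\alpha N\lambda^2/9\pi$.

Inserting them into Eq. (13) yields

$$
\frac4\alpha\,e^{4/\alpha}\ge\frac{8e}{9\pi}N\lambda^2e^{N_T/N}.
$$

Thus $\langle a\rangle\le\mathcal S$, which proves the upper bound in Eq. (1).

## III. RESULTS AND DISCUSSIONS

### A. Stationary properties

**Pointwise bounds.** For $\kappa=1$ and all $N$ and $\lambda$, the ground state satisfies

$$
z>0,\qquad bz\ge\lambda^2,\qquad sp'\ge\frac{p^2}{2(1+p)} .\tag{14}
$$

The first inequality states that $-r\partial_r\psi/\psi$ increases, a property familiar from Kwong's work on power nonlinearities [17].

Where $n\le n_s$ we have $P\le0$. Equations (9) and (10) then give $z\ge2\lambda$ and $b\ge2\lambda$, which proves the first two inequalities there.

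Suppose there is also an inner region $s<s_*$ with $n>n_s$. In it $G$ is positive and decreasing. With $J=\lambda^2-Gw-w^2/4$, differentiation of Eq. (10) gives

$$
sw'=z-w,\qquad z'=w(z-w)-2J,\qquad [sn(z-w)]'=-2snJ .\tag{15}
$$

In the inner region, $z<w$ implies $J>0$. To see this, extend the interval on which $z<w$ as far to the left as possible. The quantity $sn(z-w)$ vanishes at its left end, so $J>0$ somewhere in the interval by the last of Eqs. (15). Since $w$ and $G$ decrease there, $J$ increases and stays positive.

Let $\vartheta(s)<\lambda$ be the positive root of $\vartheta(\vartheta+G)=\lambda^2$, which increases with $s$. Suppose that $z\le\vartheta$ at some inner point. If $z<w$, then $J>0$ and $z'<0$. If $w\le z$, then $z'\le\vartheta^2+2G\vartheta-2\lambda^2<0$. The inequality $z\le\vartheta$ would therefore persist up to $s_*$, contradicting $z(s_*)\ge2\lambda$. Hence $z>\vartheta$, and the first two inequalities hold everywhere.

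For the third inequality, note that $Z=2sH/n$ obeys

$$
sZ'=(1+p)Z-\tfrac12p^2-2\lambda^2s^2 .
$$

If $Z\le p^2/(2+2p)$ at one point, this persists because $p$ increases. Then $Z'\le-2\lambda^2s$ drives $Z$ negative, contradicting Eq. (9). Since $sp'\ge Z$ for $n\le n_s$, the claim holds in that region.

In the inner region put $\theta=z/w=sp'/p$. If $\theta\le p/(2+2p)$, then $J>0$, and Eq. (15) gives $s\theta'<(1-\theta)(\theta-p)<0$. The violation would again persist up to $s_*$, which is impossible. This proves Eq. (14).

**A single length scale.** By Eq. (14), $\ln p-1/p-\frac12\ln s$ is nondecreasing, and $p$ grows from $0$ to $\infty$. Define $s_1$ by $p(s_1)=2$, and let $n_1=n(s_1)$. Then $p\ge\sqrt{s/s_1}$ for $s\ge s_1$, and $p\le1/4$ for $s\le s_1/C$ with an absolute constant $C$. Integration of $p=-d\ln n/d\ln s$ gives

$$
n_1\le n\lesssim n_1(s_1/s)^{1/4}\quad(s\le s_1),\qquad n\lesssim n_1(s_1/s)^3\quad(s\ge s_1).
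$$

Consequently

$$
N\asymp n_1s_1,\quad \bar n\asymp n_1,\quad I\asymp\mathcal I\asymp n_1s_1^2,\quad AI\asymp N^3,\quad\langle a\rangle\asymp n_1/s_1 .\tag{16}
$$

We now compare the ground state with a Townes profile of norm $N$ whose width minimizes the energy. Equation (13) holds for this profile too. It gives $\alpha_T=4/W(C_TN\lambda^2e^{N_T/N})$ with an absolute constant $C_T$. Since $W$ is concave and $W(0)=0$, we have $\alpha_T\lambda^2\asymp\mathcal S$.

The ground-state energy is no larger than the trial energy, so Eqs. (13) and (16) imply

$$
\frac{4-\alpha}{\sqrt\alpha}\le\beta\,\frac{4-\alpha_T}{\sqrt{\alpha_T}},\qquad\beta\asymp1 .
$$

If $\alpha_T\ge8$, this gives $\alpha\ge\beta^2\alpha_T/4$. If $\alpha_T\le8$, then either $\alpha\ge2$ or $\alpha\ge\alpha_T/(4\beta^2)$. In all cases $\alpha\gtrsim\alpha_T$, and therefore

$$
\langle a\rangle\asymp\mathcal S .\tag{17}
$$

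**Large droplets.** For any fixed $\kappa$, define

$$
L=\tfrac12W\!\left(\frac{2e\kappa N\lambda^2}{\pi}\right),\qquad n_0=n_se^L,\qquad\eta=\frac1L,\qquad\epsilon^2=\frac{\pi}{\kappa NL}.\tag{18}
$$

We measure density in units of $n_0$, energy in units of $n_0L$, and length in units of $\sqrt{n_0L}/\lambda$. The scaled density $\rho=\psi^2$ has norm $\pi/\kappa$, and

$$
-\tfrac{\epsilon^2}2\nabla^2\psi+(V+f)\psi=\mu\psi,\qquad V=\tfrac12(x^2+\kappa^2y^2),\qquad f=\rho+\eta\rho\left(\ln\rho-\tfrac12\right).\tag{19}
$$

The pressure $P=\frac12\rho^2(1+\eta\ln\rho)$ vanishes at $\rho_s=e^{-1/\eta}$, and $\rho G=2P+\eta\rho^2/2$. Equations (4), (5), (8), and the first of Eqs. (6) keep their form with $1/4\to\epsilon^2/4$ and $\omega\to\omega/\lambda$.

By the *hydrodynamic limit* we mean any sequence with $\epsilon\to0$ along which $\eta$ converges in $[0,\infty)$. It includes $N\to\infty$ at fixed $\lambda$ or at fixed $N\lambda^2$, and $\lambda\to\infty$ at fixed $N$. In this limit the constants $C$ and $c$ may depend on the sequence.

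The limiting profile is

$$
f(\rho_0)=f(1)-V,\quad\rho_0>\rho_s,\qquad\text{in }\ \mathcal E=\{V<f(1)-f(\rho_s)\},\tag{20}
$$

and $\rho_0=0$ outside the ellipse $\mathcal E$. For $\eta>0$ it jumps at the surface. Its norm is $2\pi P(1)/\kappa=\pi/\kappa$.

To prove convergence, note that $F/\rho$ has the minimum value $f(\rho_s)$. Hence $\rho_0$ is the unique pointwise minimizer of $F+[V-f(1)]\rho$ away from $\partial\mathcal E$. The ground-state energy exceeds the Thomas-Fermi energy by the kinetic energy plus the integrated excess of this function over its minimum. Both terms are nonnegative, and smooth approximations of $\sqrt{\rho_0}$ used as trial states show that their sum tends to zero. After passing to a subsequence,

$$
\epsilon^2\int|\nabla\psi|^2\to0,\qquad\rho\to\rho_0\ \text{ almost everywhere and in }L^1 .\tag{21}
$$

The energy also bounds $\int\rho^2$, so testing Eq. (19) against a smooth function supported in $\mathcal E$ gives $\mu\to f(1)$. At the central maximum $f(\rho)\le\mu$, so $\rho$ is uniformly bounded. Monotonicity in $|x|$ and $|y|$ gives $\rho\ge\rho_s+c$ on compact subsets of $\mathcal E$. The Harnack and gradient estimates on discs of radius $\epsilon/(1+r)$ give

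$$
|\nabla\rho|\le C(1+r)\rho/\epsilon .\tag{22}
$$

Finally, on a closed half-plane disjoint from $\overline{\mathcal E}$ we have $\mu-V<\bar\mu\equiv f(\rho_s)-c$ for small $\epsilon$. Let $t$ be the distance from its edge. The solution of

$$
\epsilon\,d\bar\psi/dt=-\left[2F(\bar\psi^2)-2\bar\mu\bar\psi^2\right]^{1/2},\qquad\bar\psi(0^+)=\infty,
$$

is a strict supersolution of Eq. (19) there and decays exponentially in $t/\epsilon$. When translated far outward it lies above $\psi$. It cannot touch $\psi$ as it slides back, by the maximum principle. Thus, outside any neighborhood of $\overline{\mathcal E}$,

$$
\rho\le Ce^{-c\,\mathrm{dist}(\mathbf r,\mathcal E)/\epsilon},\qquad V+f(\rho)-\mu\ge c>0 .\tag{23}
$$

### B. Collective excitations

We return to the original units and to $\kappa=1$. Let $h$ be the normalized minimizer in Eq. (11).

The Brascamp-Lieb inequality [18] states that $\mathrm{Var}\,h\le\langle(\partial_th)^2/\partial_t^2\Phi\rangle$ for a probability density $e^{-\Phi(t)}$ with $\partial_t^2\Phi>0$. For $\nu$ in the variable $t=\ln s$, one has $\partial_t^2\Phi=sz$. With Eq. (14) this gives

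$$
2\lambda^2\,\mathrm{Var}\,h\le2\lambda^2\langle sh'^2/z\rangle\le\langle2sb\,h'^2\rangle\le\delta .\tag{24}
$$

Next, $b\ge n/2$ and an integration by parts in Eq. (11) give $\int n^2[(sh)']^2ds\le\mathcal I\delta$. Take any $s_2\ge s_1$ and let $n_2=n(s_2)$. Since $n$ decreases, the Cauchy-Schwarz inequality yields

$$
s\,n(s)\,h(s)^2\le\mathcal I\delta/n_2\qquad(s\le s_2).\tag{25}
$$

For $s\ge s_2$ we have $p\ge2$. The weight $d\nu\propto nr^3dr$ then decays at the rate

$$
(2p-3)/r\ge k\equiv\inf_{s\ge s_2}p/(2r).
$$

Hardy's inequality bounds the tail integral of $[h-h(s_2)]^2$ by $4k^{-2}\langle(\partial_rh)^2\rangle$. Moreover, $\langle(\partial_rh)^2\rangle=\langle hD_4h\rangle\le2\sqrt\delta$ by Eq. (11). Adding the core and the tail, we find

$$
1=\langle h^2\rangle\le\frac{s_2\delta}{n_2}+\frac{2\mathcal I\delta}{n_2^2s_2}+\frac{16\sqrt\delta}{k^2}.
$$

Whenever $s_2\asymp s_1$ and $n_2\asymp n_1$, Eq. (16) turns this into

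$$
\delta\gtrsim\min\{\langle a\rangle,k^4\}.\tag{26}
$$

Three cases cover all parameters.

(i) *Trap-dominated states, $\alpha\le12$.* Equation (24) gives $\mathrm{Var}\,h\le6\delta/\langle a\rangle$. Equation (25) gives $\int_0^{s_1}h^2d\nu\lesssim\delta/\langle a\rangle$. Since $\nu([0,s_1])\gtrsim1$, these two bounds imply $\langle h\rangle^2\lesssim\delta/\langle a\rangle$. Hence $1=\langle h\rangle^2+\mathrm{Var}\,h\lesssim\delta/\langle a\rangle$.

(ii) *Small droplets, $N\le1$.* Take $s_2=s_1$. Then $k^4\gtrsim s_1^{-2}\asymp\langle a\rangle/N$, and Eq. (26) gives $\delta\gtrsim\langle a\rangle$.

(iii) *Self-bound droplets, $\alpha\ge12$ and $N\ge1$.* Equation (13) and Jensen's inequality give $\bar n\le1$. Equation (17) and $W(X)\le X$ give $\langle a\rangle\gtrsim1/N$, while $\langle a\rangle\asymp\bar n^2/N$. Therefore $\bar n\asymp n_1\asymp1$ and $\langle a\rangle\lesssim1$. The stationary equation and the virial relation give

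$$
\mu N=\tfrac32\lambda^2I-T-\tfrac12A\le-\tfrac14\bar nN .
$$

Choose $n_2\le n_1$ with $n_2\asymp1$ such that $F/n\ge-\bar n/8$ for $n\le n_2$. Since $2\pi n_2s_2\le N$, we have $s_2\asymp s_1$. For $s\ge s_2$, positivity of $H$ gives $p^2/(4s)>-\mu+F/n\ge\bar n/8$. Thus $k\gtrsim1$, and Eq. (26) again gives $\delta\gtrsim\langle a\rangle$.

Together with Eq. (17), these cases prove the lower bound in Eq. (1).

**Asymptotic exactness.** Consider the hydrodynamic limit with $\eta\to0$, where $\rho_0=(1-s)_+$ in scaled units. Equations (21) and (23) give

$$
\alpha=2\eta\int\rho^2\Big/\int r^2\rho\sim2\eta .
$$

Also $\mathcal S/\lambda^2\sim2\eta$, because $NL\to\infty$. In particular $\delta/\lambda^2\to0$, so $\mathrm{Var}\,h\to0$ by Eq. (24).

The bound $nb\ge2\lambda^2\int_s^\infty n\,ds$ in Eq. (11) shows that $h'\to0$ locally in $L^2(0,1)$. Hence $h^2\to1$ locally uniformly on $(0,1)$. The probability measure $a\,d\nu/\langle a\rangle\propto-s\,d(\rho^2)$ converges to $6s(1-s)\,ds$. Since $\langle ah^2\rangle\le\delta\le\langle a\rangle$, we conclude that

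$$
(\omega_b^2-4\lambda^2)/\mathcal S\to1 .\tag{27}
$$

**Consequences.** By Eq. (1), $\omega_b/\lambda$ tends to $2$ both as $N\to0$ and as $N\to\infty$, and exceeds $2$ in between. The non-monotonic behavior seen in Ref. [15] therefore occurs at every trap strength. Since $\mathcal S$ is largest at $N=N_T$, Eqs. (1) and (27) give

$$
\frac{\omega_b}\lambda=2+\frac{1+o(1)}{\ln N}\quad(N\to\infty),\qquad
\sup_N\frac{\omega_b}\lambda=2+\frac{1+o(1)}{2\ln\lambda}\quad(\lambda\to\infty).\tag{28}
$$

The first relation identifies the apparent saturation between $2$ and $\sqrt5$ as a logarithmic descent to $2$. The second gives the rate at which confinement flattens the peak. At $\lambda=1$, for example, Eq. (1) gives $\omega_b<2.39$ for all $N$, and $\omega_b<2.19$ at $N=1000$.

For comparison, Eq. (13) puts the Gaussian prediction for the shift in the form $4\lambda^2/W(4N\lambda^2e^{4\pi/N}/\pi)$. Because $N_T<4\pi$, Eq. (1) shows that it underestimates the true shift by an unbounded factor when $\lambda\to0$ and then $N\to0$.

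### C. Anisotropy in harmonic traps

We now allow any fixed $\kappa\ge1$ and use the scaled units of Eq. (19). Let $0=\Omega_0<\Omega_1\le\Omega_2\le\cdots$ be the frequencies of the free-surface problem

$$
-f_\rho(\rho_0)\,\nabla\cdot(\rho_0\nabla\phi)=\Omega^2\phi\ \text{ in }\mathcal E,\qquad\nabla V\cdot\nabla\phi=\Omega^2\phi\ \text{ on }\partial\mathcal E .\tag{29}
$$

Their squares are the min-max values of $K_0/M_0$, where

$$
K_0=\int_{\mathcal E}\rho_0|\nabla\phi|^2,\qquad M_0=\int_{\mathcal E}\frac{\phi^2}{f_\rho(\rho_0)}+\rho_s\oint\frac{\phi^2}{|\nabla V|}.
$$

For $\eta>0$ the eigenfunctions are smooth up to the boundary. For $\eta=0$ they are the polynomials of an ordinary condensate [19,20]. We show that in the hydrodynamic limit

$$
\omega_j/\lambda\to\Omega_j\qquad\text{for every }j.\tag{30}
$$

The proof applies equally within each symmetry class. The limiting spectrum depends on $N$ and $\lambda$ only through $N\lambda^2$.

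**Upper limit.** Extend the first $j$ nonconstant eigenfunctions of Eq. (29) smoothly with compact support, and insert them into Eq. (8). Since $\rho U=4\nabla\psi\nabla\psi-\nabla\nabla\rho$, the quantum terms are at most $C\epsilon^2\int(\rho+|\nabla\psi|^2)$. They vanish by Eq. (21). Thus $K\to K_0$ and $Q\to Q_0$, with

$$
Q_0=\int_{\mathcal E}\left[\rho_0(\xi_1^2+\kappa^2\xi_2^2)+\left(P+\tfrac\eta2\rho_0^2\right)(\mathrm{tr}S)^2+P|S|^2\right].\tag{31}
$$

Repeating the integrations of Eq. (7) on $\mathcal E$, where $P=0$ at the boundary, gives

$$
Q_0=\int_{\mathcal E}f_\rho(\nabla\cdot\rho_0\xi)^2+\rho_s\oint|\nabla V|\,\xi_\perp^2 .
$$

By Eq. (29), $Q_0\le\Omega_j^2K_0$ on the trial space. Hence $\limsup\omega_j/\lambda\le\Omega_j$.

**Lower limit.** Choose smooth functions with bounded derivatives and $\chi_0^2+\chi_1^2+\chi_2^2=1$. Let $\chi_0$ be supported in $\mathcal E$ and equal to $1$ near the origin. For $i=1,2$, let $|x_i|\ge c(1+r)$ on the support of $\chi_i$. Define

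$$
m_0=1/f_\rho(\rho),\qquad m_i=-\partial_i\rho/\partial_iV,\qquad m=\textstyle\sum_{i=0}^2\chi_i^2m_i .
$$

Each $m_i$ is positive on the support of $\chi_i$, and $q[\chi_i\sigma]\ge\int\chi_i^2(\rho\sigma)^2/m_i$. For $i=0$ this follows by dropping the gradient term. For $i=1,2$ it follows by factoring out the positive function $|\partial_i\rho|/\rho$ and using Eq. (6).

The localization identity is

$$
q[\sigma]=\sum_iq[\chi_i\sigma]-\frac{\epsilon^2}4\int\rho\sigma^2\sum_i|\nabla\chi_i|^2 .
$$

Convexity gives $\sum_i\chi_i^2/m_i\ge1/m$, and Eq. (22) gives $m\le C\rho/\epsilon$. Therefore $q[\sigma]\ge(1-C\epsilon)\int(\rho\sigma)^2/m$. Applying the Cauchy-Schwarz inequality to $K=\int\phi\,\rho D\phi$, we obtain

$$
(1-C\epsilon)K^2\le QM,\qquad M[\phi]\equiv\int m\phi^2=\int\left[\chi_0^2m_0\phi^2+\rho\,\nabla\cdot(\mathbf Y\phi^2)\right].\tag{32}
$$

Here $Y_i=\chi_i^2/\partial_iV$ is bounded and has bounded derivatives.

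Consider functions with $K$ and $M$ bounded as $\epsilon\to0$. On compact subsets of $\mathcal E$, a subsequence converges weakly in $H^1$ and strongly in $L^2$. We must check that no part of $\int\rho\phi^2$ is lost at the surface or outside it.

Parametrize rays by $\mathbf r=t\mathbf r_b$ with $\mathbf r_b\in\partial\mathcal E$. Since $\rho$ decreases along each ray,

$$
\rho(t)\,[\phi(t)-\phi(t_0)]^2\le(t-t_0)\int_{t_0}^t\rho\,(\partial_t\phi)^2dt .
$$

Averaging over the rays and over $1/4<t_0<1/2$ shows that the shell $|t-1|<d$ contributes $O(d)$ to $\int\rho\phi^2$. For a cutoff $\zeta$ that rises from $0$ to $1$ on $1+d/2<t<1+d$, Eq. (19) gives

$$
\int(V+f-\mu)\rho\,\zeta^2\phi^2\le\frac{\epsilon^2}2\int\rho|\nabla(\zeta\phi)|^2 .
$$

By Eq. (23), the exterior contributes $O(\epsilon^2)$ at fixed $d$. Hence $\sqrt\rho\,\phi$ converges strongly in $L^2(\mathbb R^2)$.

We may therefore pass to the limit in the last expression of Eq. (32). Integration by parts on $\mathcal E$ identifies the limit as $M_0$, while $K_0\le\liminf K$.

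On the span of the constant and the first $j$ modes, Eq. (32) gives $(1-C\epsilon)K\le(\omega_j/\lambda)^2M$. An $M$-orthonormal basis of this span thus converges along a subsequence to $j+1$ functions that are $M_0$-orthonormal. The min-max principle yields $\Omega_j\le\liminf\omega_j/\lambda$, which completes the proof of Eq. (30).

**Scissors and quadrupole modes.** Put $\Sigma=\kappa^2+1$ and $\Delta=\kappa^2-1$. The function $\phi=xy$ solves Eq. (29) with $\Omega_s^2=\Sigma$, the known hydrodynamic scissors value [21]. It has one sign in a quadrant, so it is the lowest mode odd in both coordinates. For the lowest nonconstant mode even in both coordinates, the quadrupole mode, we find

$$
\frac{(\kappa^2-1)^2}{\kappa^2+1}\le\Omega_s^2-\Omega_q^2\le\frac{2(\kappa^2-1)^2}{\kappa^2+1}\tag{33}
$$

for every $\kappa$ and $\eta$.

For the left inequality, use $\xi=(x,-y)$ in Eq. (31). The hydrostatic relation $\nabla P=-\rho_0\nabla V$ gives $\int\rho_0x^2=\kappa^2\int\rho_0y^2=\int P$. Hence $\Omega_q^2\le4\kappa^2/\Sigma=\Sigma-\Delta^2/\Sigma$.

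For the right inequality, note that $\xi_1$ is odd in $x$. On each horizontal chord,

$$
\int(PS_{11}^2-\rho_0\xi_1^2)\,dx=\int Px^2[\partial_x(\xi_1/x)]^2dx\ge0 .
$$

Likewise $\int PS_{22}^2\,dy\ge\kappa^2\int\rho_0\xi_2^2\,dy$. In Eq. (31) we drop the term proportional to $\eta$ and use $2S_{11}S_{22}\ge-\tau S_{11}^2-S_{22}^2/\tau$. For $1/2\le\tau\le1$ this gives

$$
\Omega_q^2\ge\min\{3-\tau,\ \kappa^2(3-1/\tau)\}.
$$

For $\kappa^2\le5/2$ the two entries can be made equal. Their common value is

$$
\tfrac12\left(3\Sigma-\sqrt{\Sigma^2+8\Delta^2}\right)\ge\Sigma-2\Delta^2/\Sigma .
$$

The left side is the squared quadrupole frequency of an ordinary condensate [22], attained here at $\eta=0$. The factor $2$ in Eq. (33) therefore cannot be lowered. For $\kappa^2>5/2$, the choice $\tau=1/2$ gives $\Omega_q^2\ge5/2$. This exceeds $\Sigma-2\Delta^2/\Sigma=8-\Sigma-8/\Sigma$, and Eq. (33) is proved.

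The degeneracy is thus lifted for every $\kappa\ne1$, as the numerical results of Ref. [15] suggested. In the hydrodynamic limit the quadrupole mode always lies lower, and the two branches are tangent at $\kappa=1$.

## IV. CONCLUSIONS AND OUTLOOKS

Within the extended GPE, the closed formula in Eq. (1) fixes the breathing-mode shift of a trapped two-dimensional droplet up to a universal factor, for all atom numbers and trap strengths. It is always a rigorous upper bound, and it is asymptotically exact for large trapped droplets and for strong traps. In the hydrodynamic limit, every mode converges to that of a free-surface problem for any anisotropy, and the scissors-quadrupole splitting obeys Eq. (33).

Several questions remain. We have not evaluated or optimized $c_0$, so at intermediate $N$ in a weak trap Eq. (1) fixes the order of the shift rather than its precise value. Equation (33) has not been proved at finite $N$. The limit in Eq. (30) excludes $N\lambda^2\to0$, where surface tension can compete with the trap. It would also be useful to find an analog of Eq. (11) for asymmetric mixtures, whose density and spin modes are coupled.
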